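# Almost no octahedral Galois representation arises from a Q-curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Lario and Rio proved that a non-cyclotomic octahedral mod 3 representation arises from a quadratic Q-curve of degree 2 if and only if its quartic field is principal. We treat all Q-curves at once, of every degree and over every number field. We prove that the quartic field is principal if and only if the representation arises from infinitely many isogeny classes of Q-curves. Under a condition at 2, a single Q-curve already forces principality. Finally, when quartic fields are ordered by discriminant, 100% of them arise from no Q-curve at all. The results are unconditional.

## 1. Introduction

A *Q-curve* is a non-CM elliptic curve over $\overline{\mathbf Q}$ that is isogenous to all its Galois conjugates. Isogeny classes are taken over $\overline{\mathbf Q}$. Each class has a squarefree *level* $N$, recalled in §2. The classes of level 1 are those of elliptic curves over $\mathbf Q$. The classes of level 2 are those of the quadratic Q-curves of degree 2 studied in [FLR].

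A representation $\rho:G_{\mathbf Q}\to \mathrm{GL}_2(\overline{\mathbf F}_3)$ is *octahedral* if its projective image is isomorphic to $S_4$. That image is then conjugate to $\mathrm{PGL}_2(\mathbf F_3)$, and it determines a quartic field $K$, of discriminant $d_K$. The field $K$ is *principal* if it is defined by a polynomial $x^4+bx+c$.

### Previous results

* If $d_K\notin-3\mathbf Q^{*2}$, then $\rho$ arises from a Q-curve of degree 2 if and only if $K$ is principal. In that case it arises from infinitely many, all defined over $\mathbf Q(\sqrt{-3d_K})$. This is the main theorem of Fernández, Lario and Rio [FLR, Proposition 5.1 and Theorem 6.2].
* If $d_K\in-3\mathbf Q^{*2}$, the same equivalence holds with elliptic curves over $\mathbf Q$ (Lario and Rio [LR]; see [FLR, Remark 4.4]).
* For *quadratic* Q-curves of a *fixed* degree, Fernández [Fe] constructed the twisted modular curves classifying those that realize a given projective representation. He deduced finiteness results, one degree at a time, from Faltings' theorem. Degrees 5 and 7 are made explicit in [FGL] and [BFGL].

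Fernández, González and Lario [FGL, §1] ask for the frequency of representations coming from Q-curves among all odd projective representations. The difficulty is to control all levels simultaneously. Elkies [El] conjectured that the level of a Q-curve is bounded, but this remains open (see [QC]).

### New results

The first theorem removes the restrictions on the degree and the field of definition from the criterion of [FLR].

**Theorem 1.** *Let $\rho:G_{\mathbf Q}\to \mathrm{GL}_2(\overline{\mathbf F}_3)$ be octahedral, with quartic field $K$. The following are equivalent.*

1. *$K$ is principal.*
2. *$\rho$ arises from a Q-curve of level at most 2.*
3. *$\rho$ arises from infinitely many isogeny classes of Q-curves, of arbitrary levels and over arbitrary number fields.*

The new implication is (3)⇒(2). It follows from a finiteness theorem that covers all levels together, in every odd residue characteristic.

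**Theorem 2.** *Let $r$ be an odd prime, and let $\varrho:G_{\mathbf Q}\to\mathrm{PGL}_2(\mathbf F_r)$ have image containing $\mathrm{PSL}_2(\mathbf F_r)$. Let $R$ be $2r$ times the product of the primes at which $\varrho$ ramifies.*

*(a) If a Q-curve realizes $\varrho$, every prime factor of its level is at most $R^{c(r)}$, with $c(r)$ effectively computable.*

*(b) Only finitely many isogeny classes of Q-curves realize $\varrho$, apart from those of level 1 and, when $r=3$, those of level 2.*

Under a local hypothesis we can decide exactly whether $\rho$ arises from any Q-curve.

**Theorem 3.** *Let $\rho$ be octahedral, and suppose that the projective image of a decomposition group at 2 contains $A_4$. Then $\rho$ arises from a Q-curve if and only if $K$ is principal. In particular, the odd octahedral representations attached to $x^4+2x^2+2x+2$ arise from no Q-curve.*

The main theorem answers the frequency question for surjective representations mod 3, and also mod 5. Recall that $\mathrm{PGL}_2(\mathbf F_3)\simeq S_4$ and $\mathrm{PGL}_2(\mathbf F_5)\simeq S_5$.

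**Theorem 4.** *Let $(r,n)=(3,4)$ or $(5,5)$. Let $\mathcal F(X)$ be the set of isomorphism classes of degree $n$ fields $K$ with Galois group $S_n$ and $|d_K|<X$. Let $\varrho_K:G_{\mathbf Q}\to\mathrm{PGL}_2(\mathbf F_r)$ be the surjection attached to $K$. The proportion of $K\in\mathcal F(X)$ for which $\varrho_K$ is realized by some Q-curve is*
$$O\big(1/\log\log\log\log X\big).$$

The representation $\varrho_K$ is odd exactly when $K$ is not totally real, which holds for a positive proportion of $\mathcal F(X)$. So 100% of the odd $\varrho_K$ are realized by no Q-curve.

To prove Theorem 4 we bound, in two ways, the degree of the smallest field over which the isogeny class has a member. For almost all $K$, the small unramified primes force this degree to be at most $(\log\log X)^{1/10}$. The ramified primes force it to be larger.

## 2. Q-curves and their representations

The constructions in this section are due to Ribet [Ri], Elkies [El], and Ellenberg and Skinner [ES].

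Identify $\mathbf Q_{>0}/\mathbf Q_{>0}^2$ with the set of squarefree positive integers. For a Q-curve $C$ and $\sigma\in G_{\mathbf Q}$, let $\delta(\sigma)$ be the squarefree part of the degree of any isogeny ${}^\sigma C\to C$. Then $\delta$ is a homomorphism depending only on the isogeny class. We write

* $\Delta$ for the image of $\delta$, a finite group;
* $k$ for the fixed field of $\ker\delta$, a polyquadratic field of degree $|\Delta|$;
* $N$ for the *level*, the product of the primes dividing some element of $\Delta$.

For a prime $q\mid N$, put $\psi_q(\sigma)=-1$ if $q\mid\delta(\sigma)$, and $\psi_q(\sigma)=1$ otherwise. The $\psi_q$ are nontrivial characters, and they generate the character group of $\mathrm{Gal}(k/\mathbf Q)$.

By Elkies' theorem ([El]; see also [CN, Theorem 2.1]), every class contains a *central* curve. This is a curve $C/k$ with isogenies $\mu_\sigma:{}^\sigma C\to C$ of degree exactly $\delta(\sigma)$. We always take $C$ central, with $\mu_\sigma$ depending only on $\sigma|_k$ and $\mu_\sigma=1$ on $G_k$. Each dual isogeny $C\to{}^\sigma C$ is unique up to sign, so its kernel is $G_k$-stable. Hence $C$ has a $G_k$-stable cyclic subgroup of order $N$.

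For any prime $s$, define an endomorphism of the Tate module $T_sC$ by
$$g_\sigma(P)=\mu_\sigma(\sigma P).$$
Then $g_\sigma g_\tau=c(\sigma,\tau)g_{\sigma\tau}$, where $c(\sigma,\tau)\in\mathbf Q^*$ and $c(\sigma,\tau)^2=\delta(\sigma)\delta(\tau)/\delta(\sigma\tau)$. This relation and the Weil pairing give
$$g_\sigma^2=\pm\delta(\sigma)g_{\sigma^2},\qquad \det g_\sigma=\delta(\sigma)\chi_s(\sigma),\tag{1}$$
where $\chi_s$ is the cyclotomic character.

If $r\nmid N$, then $\sigma\mapsto[g_\sigma]$ is a continuous homomorphism $G_{\mathbf Q}\to\mathrm{PGL}_2(\mathbf Z_r)$. Let $\varrho_C$ be its reduction mod $r$. We say that $C$, and its isogeny class, *realize* $\varrho$ if $r\nmid N$ and $\varrho_C$ is conjugate to $\varrho$.

In [FLR], a linear representation *arises from* $C$ if it is the reduction, at a prime above $r$, of $\sigma\mapsto\alpha(\sigma)^{-1}g_\sigma$. Here $\alpha:G_{\mathbf Q}\to\overline{\mathbf Q}^*$ is a locally constant map with coboundary $c$. These are the residual representations of the abelian varieties of $\mathrm{GL}_2$-type with building block $C$, and they depend only on the isogeny class. The two notions agree for our purposes.

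**Lemma 5.** *Let $r$ be odd, let $\varrho$ have image containing $\mathrm{PSL}_2(\mathbf F_r)$, and let $\rho$ be a lifting of $\varrho$ to $\mathrm{GL}_2(\overline{\mathbf F}_r)$. Then $\rho$ arises from $C$ if and only if $C$ realizes $\varrho$.*

*Proof.* The map $\alpha^2/\delta$ is a character of finite order. So $\alpha(\sigma)$ is a unit above $r$ whenever $r\nmid\delta(\sigma)$.

If $r\nmid N$, the reductions in question are therefore liftings of $\varrho_C$. Twisting $\alpha$ gives all the liftings. Conjugacy over $\overline{\mathbf F}_r$ and over $\mathbf F_r$ agree here, since the normalizer of $\mathrm{PSL}_2(\mathbf F_r)$ is $\mathrm{PGL}_2(\mathbf F_r)$.

Suppose $r\mid N$, and fix $\tau$ with $\psi_r(\tau)=-1$. The lattice $g_\tau T_rC$ has index $r$ in $T_rC$. For $\sigma\in\ker\psi_r$ we have $g_\sigma g_\tau=\pm g_\tau g_{\tau^{-1}\sigma\tau}$, so $g_\sigma$ stabilizes both lattices. Every reduction is thus reducible on $\ker\psi_r$. But $\varrho(\ker\psi_r)$ contains $\mathrm{PSL}_2(\mathbf F_r)$, because that group is generated by elements of odd order. Hence $\rho$ does not arise from $C$. ∎

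## 3. Local constraints

Let $C$ be central and realize $\varrho:G_{\mathbf Q}\to\mathrm{PGL}_2(\mathbf F_r)$, with $r$ odd. Fix a prime $\ell\ne r$ and a place $\mathfrak l$ of $\overline{\mathbf Q}$ above it. Let $D\supset I$ be its decomposition and inertia groups. Say that $\sigma\in D$ has *exponent* $i\ge0$ if it induces the $\ell^i$-th power map on the residue field.

The next lemma uses the classical method of reducing isogenies and applying the Hasse bound. For related local analysis of twists of $X_0(N)$, see Ozman [Oz].

**Lemma 6.** *(a) If $j(C)$ is not $\mathfrak l$-integral, then $\delta$ is trivial on $D$.*

*(b) Suppose $j(C)$ is $\mathfrak l$-integral and $\sigma\in D$ has exponent $i$. Then there is an integer $u(\sigma)$ such that, on $T_sC$ for every $s\neq\ell$,*
$$\operatorname{tr}g_\sigma=\delta(\sigma)u(\sigma),\qquad \det g_\sigma=\delta(\sigma)\ell^i,\qquad \delta(\sigma)u(\sigma)^2\le4\ell^i .$$

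*Proof.* (a) For $\sigma\in D$, the curves $C$ and ${}^\sigma C$ are Tate curves over $\overline{\mathbf Q}_\ell$. Their parameters $\theta,\theta'$ have the same valuation. An isogeny between them corresponds to a relation $\theta^a=\theta'^b$ and has degree $ab$. Comparing valuations gives $a=b$, so the degree is a square.

(b) Choose a model of $C$ over $\overline{\mathbf Q}$ with good reduction $\widetilde C$ at $\mathfrak l$. Its conjugate by $\sigma$ reduces to $\widetilde C^{(\ell^i)}$. Compose the Frobenius map $\widetilde C\to\widetilde C^{(\ell^i)}$ with the reduction of $\mu_\sigma$. The result is an endomorphism of $\widetilde C$ of degree $\delta(\sigma)\ell^i$, and it acts as $g_\sigma$ on $T_sC=T_s\widetilde C$.

So $t(\sigma)=\operatorname{tr}g_\sigma$ is an integer independent of $s$, and $t(\sigma)^2\le4\delta(\sigma)\ell^i$. Taking traces in (1) gives
$$t(\sigma)^2-2\delta(\sigma)\ell^i=\pm\delta(\sigma)t(\sigma^2).$$
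As $\delta(\sigma)$ is squarefree, it divides $t(\sigma)$. ∎

Put $\kappa(\sigma)=(\operatorname{tr}g_\sigma)^2/\det g_\sigma$. In case (b) this equals $\delta(\sigma)u(\sigma)^2/\ell^i$. Recall that an element of $\mathrm{PGL}_2(\mathbf F_r)$ has order 2 if and only if its trace is zero.

**Lemma 7.** *(a) If $\varrho$ is unramified at $\ell$, so is $k$.*

*(b) If $\sigma\in D$ has exponent 1 and $\varrho(\sigma)$ does not have order 2, then $\delta(\sigma)\le4\ell$.*

*Proof.* By Lemma 6(a) we may assume that $j(C)$ is integral.

(a) Suppose $\tau\in I$ has $\delta(\tau)>1$. Then $\kappa(\tau)=\delta(\tau)u(\tau)^2\in\{0,2,3\}$. But $\varrho(\tau)=1$ requires $\kappa(\tau)\equiv4\pmod r$, which is impossible for odd $r$.

(b) The trace of $g_\sigma$ is nonzero mod $r$, so $u(\sigma)\ne0$. Apply Lemma 6(b). ∎

Now let $(r,n)$ and $K$ be as in Theorem 4. Call a prime $\ell\ge7$ *simple* for $K$ if it has splitting type $(1^2\,1\cdots1)$. Equivalently, $\varrho_K(D)=\varrho_K(I)$ is generated by a transposition.

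**Lemma 8.** *If $C$ realizes $\varrho_K$ and $\ell$ is simple for $K$, then*
$$4\ell=mu^2+m'v^2\quad\text{for some } m,m'\in\Delta\text{ and } u,v\in\mathbf Z_{\ge0}.$$

*Proof.* We work on $T_rC$. The profinite group $\mathrm{PGL}_2(\mathbf Z_r)$ has order prime to $\ell$. So the image of $I$ in it is tame, and is topologically generated by some $[g_\tau]$ with $\tau\in I$.

The element $\varrho_K(\tau)$ is a transposition, so it lies outside $\mathrm{PSL}_2(\mathbf F_r)$. Thus $\det g_\tau=\delta(\tau)$ is a nonsquare mod $r$. By Lemma 6(a), $j(C)$ is integral. Since $\varrho_K(\tau)$ has order 2, $r$ divides $u(\tau)$, and Lemma 6(b) forces $u(\tau)=0$. Therefore $g_\tau^2=-d$, where $d=\delta(\tau)$, and the image of $I$ has order 2.

Choose $\sigma\in D$ of exponent 1 with $\varrho_K(\sigma)=1$. Since $I$ is normal in $D$, we have $g_\sigma g_\tau g_\sigma^{-1}=\pm g_\tau$. The sign is $+$, because $g_\sigma$ is scalar mod $r$. So $g_\sigma=a+bg_\tau$ with $a,b\in\mathbf Q_r$, and
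$$\kappa(\sigma)+\kappa(\sigma\tau)=\frac{4a^2}{a^2+db^2}+\frac{4db^2}{a^2+db^2}=4 .$$
Both $\sigma$ and $\sigma\tau$ have exponent 1. Multiplying by $\ell$ gives
$$\delta(\sigma)u(\sigma)^2+\delta(\sigma\tau)u(\sigma\tau)^2=4\ell.\qquad∎$$

## 4. Proofs of Theorems 1, 2 and 3

**Proof of Theorem 2.** (a) Let $C$ realize $\varrho$, and let $q\mid N$. We claim there is $\sigma\in G_{\mathbf Q}$ such that $\psi_q(\sigma)=-1$ and $\varrho(\sigma)$ does not have order 2.

Otherwise $\psi_q$ would be trivial on $\ker\varrho$. It would then be a character of the image of $\varrho$, trivial on all elements not of order 2. But $\mathrm{PSL}_2(\mathbf F_r)$ is generated by elements of order $r$, and $\mathrm{PGL}_2(\mathbf F_r)$ by these and an element of order $r+1$. This contradicts $\psi_q\neq1$.

Let $F'$ be the compositum of $\mathbf Q(\zeta_r)$ and the fields cut out by $\varrho$ and $\psi_q$. Its degree is bounded in terms of $r$, and by Lemma 7(a) it is unramified outside $R$. Hence $|d_{F'}|\le R^{O_r(1)}$.

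By Lagarias, Montgomery and Odlyzko [LMO], each conjugacy class of $\mathrm{Gal}(F'/\mathbf Q)$ is the Frobenius class of an unramified prime $\ell\le2|d_{F'}|^{A}$, with $A$ absolute and effective. Apply this to the class of $\sigma$. Lemma 7(b) gives $q\le\delta(\mathrm{Frob}_\ell)\le4\ell$.

(b) Levels are squarefree, so by (a) only finitely many occur. Fix a level $N>1$ with $(r,N)\ne(3,2)$. We finish with Faltings' theorem, as in [Fe].

Let $F$ be the field cut out by $\varrho$, with $\sqrt{-1}$ and the square roots of all primes dividing $R$ adjoined. By Lemma 7(a), $F$ contains $k$ for every $C$ realizing $\varrho$. Let $C$ have level $N$. It has an $F$-rational cyclic subgroup $C_N$ of order $N$. All its subgroups of order $r$ are $F$-rational; choose two distinct ones $A_1,A_2$. Then
$$C/A_1\longrightarrow C\longrightarrow C/(A_2+C_N)$$
is a cyclic isogeny of degree $r^2N$ over $F$. It gives a point of $X_0(r^2N)(F)$, and this point determines $j(C)$.

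The curve $X_0(m)$ has genus at least 2 for all $m>36$ other than $49$. Here $r^2N\ge45$ and $r^2N\ne49$. So $X_0(r^2N)(F)$ is finite. ∎

**Proof of Theorem 1.** By Lemma 5 and Theorem 2(b), (3) implies (2).

The determinant on $\mathrm{PGL}_2(\mathbf F_3)$ is the sign character of $S_4$. By the determinant formula in §2, level 1 forces $d_K\in-3\mathbf Q^{*2}$, and level 2 forces $d_K\notin-3\mathbf Q^{*2}$. So the equivalence of (1) and (2) is the combination of the results of [FLR] and [LR] quoted in §1.

Suppose these conditions hold. Then infinitely many $j$-invariants in one field $k$ give $\rho$. For level 2 this is [FLR, Proposition 5.1]. For level 1 it holds because the twist of $X(3)$ attached to an elliptic curve over $\mathbf Q$ is a conic with a rational point.

Two non-CM curves over $k$ that are isogenous over $\overline{\mathbf Q}$ become isogenous over $k$ after a quadratic twist. A $k$-isogeny class is finite by Shafarevich's theorem. So these $j$-invariants lie in infinitely many classes, which is (3). ∎

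**Proof of Theorem 3.** Let $C$ realize the projectivization $\varrho$ of $\rho$, and take $\ell=2$. By Theorem 1 it suffices to show that $N\mid2$.

If $j(C)$ were not integral, Lemma 6(a) would give $D\subset G_k$. Then $C$ would be a quadratic twist of a Tate curve over $\mathbf Q_2$, and $\varrho(D)$ would fix a point of $\mathbf P^1(\mathbf F_3)$. This contradicts $\varrho(D)\supset A_4$. So $j(C)$ is integral.

Every element of the Klein group $V_4$ is a commutator in $A_4$. Choose commutators $\tau_1,\tau_2$ in $D$ whose images generate $V_4$. They lie in $I\cap G_k$. Each of $\tau_1,\tau_2,\tau_1\tau_2$ has trace divisible by 3 and of absolute value at most 2. By Lemma 6(b), all three have characteristic polynomial $x^2+1$ on $T_qC$ for every odd prime $q$.

Suppose an odd prime $q$ divides $N$. Then $G_k$ stabilizes a line in $C[q]$. The eigenvalues $e_1,e_2$ of $\tau_1,\tau_2$ on this line satisfy $e_1^2=e_2^2=(e_1e_2)^2=-1$ in $\mathbf F_q$. This is impossible, so $N\mid 2$.

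For the example, $x^4+2x^2+2x+2$ is Eisenstein at 2. Its resolvent cubic $y^3+4y^2-4y-4$ is irreducible over $\mathbf Q_2$, as its roots have valuation $2/3$. So the decomposition group at 2 contains $A_4$. The discriminant is $2256=16\cdot141$, so the global Galois group is $S_4$. The polynomial equals $x^4+x^2+(x+1)^2+1$ and has no real root, so the representations are odd.

We test principality by [FLR, Remark 4.2]. If $a\ne0$ and $d_K\notin 2a\mathbf Q^{*2}$, the field defined by $x^4+ax^2+bx+c$ is principal if and only if the quaternion algebra
$$(2ad_K,\ 2a^3+9b^2-8ac)$$
splits. Here the algebra is $(141,5)$, which ramifies at 3. ∎

**Remark.** In Theorem 1, "infinitely many" cannot be replaced by "one". The field of $x^4-3x^2+2x+3$ is realized by Q-curves of degree 5 [FGL, §5]. It is not principal, since the algebra above is $(22,6)$, which ramifies at 11.

## 5. Proof of Theorem 4

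Give $\mathcal F(X)$ the uniform probability measure, and assume throughout that $X$ is large. Put
$$\lambda=\log\log X,\qquad \nu=\log\log\lambda .$$
We say that a property holds for *almost all* $K$ if it fails with probability $O(1/\nu)$. Theorem 4 follows at once from the next two propositions.

**Proposition 9.** *For almost all $K$, every Q-curve realizing $\varrho_K$ has $|\Delta|\le\lambda^{1/10}$.*

**Proposition 10.** *For almost all $K$, every Q-curve realizing $\varrho_K$ has $|\Delta|>\lambda^{1/10}$.*

### 5.1. Analytic input

We use the following consequence of Cho and Kim [CK, Theorems 6.1 and 7.1]. Their theorems build on work of Bhargava, Belabas–Bhargava–Pomerance, Yang and Shankar–Tsimerman.

Let $f$ be squarefree, and prescribe a splitting type $s_p$ at each $p\mid f$. Then, uniformly,
$$\Pr(K\text{ has type }s_p\text{ at every }p\mid f)=\prod_{p\mid f}\pi_p(s_p)+O(f^2X^{-1/500}).\tag{2}$$
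Here $\pi_p$ is a probability distribution on the at most 17 splitting types, with these properties:

* The ramified types have total mass $1/p+O(1/p^2)$.
* The unramified type with Frobenius a 3-cycle has mass tending to $1/3$ if $n=4$, and to $1/6$ if $n=5$. So this mass exceeds $1/7$ for large $p$.
* The type $(1^2\,1\cdots1)$ has mass $\gamma_p$, with $1/p\ll\gamma_p\le1/p$.

We also use the Siegel–Walfisz theorem, in the following form obtained by partial summation. Let $\eta>0$, and let $\chi$ be a nonprincipal Dirichlet character of modulus at most $Q$. Then, uniformly in $Y$,
$$\sum_{\exp(Q^\eta)<p\le Y}\frac{\chi(p)}p=O_\eta(1).\tag{3}$$
Because of (3), the constant in Theorem 4 is not effective.

### 5.2. Proof of Proposition 9

Put $L=\lambda^3$, $w=\lambda^8$ and $y=X^{5/\nu}$. Let $\mathcal P$ be the set of primes in $(L/2,L]$, and let $H=|\mathcal P|\asymp\lambda^3/\log\lambda$. Let $\mathcal P_K\subset\mathcal P$ consist of the primes unramified in $K$ whose Frobenius is a 3-cycle.

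We first show that almost all $K$ have the following three properties.

* **(A1)** At most $1.1\nu$ primes $p\le w$ ramify in $K$.
* **(A2)** The product of the ramified primes $p\le y$ is at most $X^{1/2000}$.
* **(A3)** Let $1<f\le X^{1/2000}$ be a product of distinct ramified primes exceeding $w$. Then $\left(\frac f\ell\right)=-1$ for at least $H/30$ primes $\ell\in\mathcal P_K$.

*Proof of (A1) and (A2).* By (2), the count in (A1) has mean $\nu+O(1)$ and variance $O(\nu)$. Apply Chebyshev's inequality. The logarithm of the product in (A2) has mean $O(\log y)=O(\nu^{-1}\log X)$. Apply Markov's inequality.

*Proof of (A3).* Call a positive integer $f$ *biased* if it has no prime factor in $\mathcal P$ and fewer than $H/4$ primes $\ell\in\mathcal P$ satisfy $\left(\frac f\ell\right)=-1$. Let $B(x)$ count the biased $f\le x$. For an integer $j$ with $1\le j\le\lambda$, the classical moment argument gives
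$$(H/2)^{2j}B(x)\le\sum_{f\le x}\Big(\sum_{\ell\in\mathcal P}\Big(\frac f\ell\Big)\Big)^{2j}\le x(jH)^j+(HL)^{2j}.$$
Indeed, at most $(2j-1)!!\,H^j\le(jH)^j$ tuples $(\ell_1,\dots,\ell_{2j})$ have square product. Each other tuple gives a nonprincipal character of modulus at most $L^{2j}$, whose partial sums are at most $L^{2j}$ in absolute value.

Since $4j/H\le1/\lambda$ and $(2L)^2\le\lambda^7$, we obtain
$$B(x)\le2x\lambda^{-j}\qquad\text{for }x\ge\lambda^{8j}.$$
Use this on $[\lambda^{8j},\lambda^{8j+8})$ for $j<\lfloor\lambda\rfloor$, and with $j=\lfloor\lambda\rfloor$ for larger $x$. Partial summation yields
$$\sum_{\substack{w<f\le X\\ f\text{ biased}}}\frac1f\ll\sum_{j\ge1}\lambda^{-j}\log\lambda+\lambda^{-\lfloor\lambda\rfloor}\log X\ll\frac{\log\lambda}{\lambda}.\tag{4}$$

Now fix a squarefree $f$ with $1<f\le X^{1/2000}$ and all prime factors exceeding $w$. The event that $f$ violates (A3) depends only on the splitting types at the primes dividing $f$ and the primes in $\mathcal P$. These two sets are disjoint. There are $X^{o(1)}$ patterns of types, and $\prod_{\ell\in\mathcal P}\ell=X^{o(1)}$. So, by (2), we may compute with independent types distributed according to the $\pi_p$. The total error, summed over $f$, is at most $X^{3/2000-1/500+o(1)}$.

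In the independent model, all primes dividing $f$ ramify with probability $O(1/f)$. If $f$ is not biased, at least $H/4$ primes $\ell\in\mathcal P$ have $\left(\frac f\ell\right)=-1$. Each lies in $\mathcal P_K$ independently with probability at least $1/7$. By Chernoff's bound, fewer than $H/30$ do so with probability at most $e^{-cH}$, for an absolute $c>0$.

Summing over $f$ and using (4), we find that (A3) fails with probability
$$\ll\frac{\log\lambda}\lambda+e^{-cH}\log X+X^{-1/2000+o(1)}\ll\frac1\nu .$$

*Deduction of the proposition.* Let $K$ satisfy (A1)–(A3), and let $C$ realize $\varrho_K$. Identify the character group $\Psi$ of $\mathrm{Gal}(k/\mathbf Q)$ with the group of squarefree integers $a$ such that $\sqrt a\in k$. By Lemma 7(a), every prime factor of such an $a$ divides $rd_K$.

Let $\Psi_0\subset\Psi$ consist of the positive $a$ all of whose prime factors lie in $(w,y]$. At most $\nu/5$ prime factors of $d_K$ exceed $y$. Allowing for the sign and the prime $r$, (A1) gives
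$$[\Psi:\Psi_0]\le2^{2+1.3\nu}\ll(\log\lambda)^{0.91}.$$
By (A2) and (A3), each nontrivial character in $\Psi_0$ equals $-1$ at $H/30$ or more primes of $\mathcal P_K$.

For $q\mid N$, let $b_q$ be the number of $\ell\in\mathcal P_K$ with $\psi_q(\mathrm{Frob}_\ell)=-1$. Lemma 7(b) gives
$$\sum_{q\mid N}b_q\log q=\sum_{\ell\in\mathcal P_K}\log\delta(\mathrm{Frob}_\ell)\le H\log(4L).$$
So the primes $q$ with $b_q\ge H/60$ have product at most $(4L)^{60}$. There are therefore $O(\log\lambda/\log\log\lambda)$ of them.

Suppose $b_q,b_{q'}<H/60$ and $\psi_q\psi_{q'}\in\Psi_0$. The character $\psi_q\psi_{q'}$ equals $-1$ at fewer than $H/30$ primes of $\mathcal P_K$, so it is trivial. Hence the primes with $b_q<H/60$ contribute at most $[\Psi:\Psi_0]$ distinct characters.

The $\psi_q$ generate $\Psi$, so
$$\dim_{\mathbf F_2}\Psi\ll\frac{\log\lambda}{\log\log\lambda}+(\log\lambda)^{0.91}=o(\log\lambda).$$
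Thus $|\Delta|=|\Psi|\le\lambda^{1/10}$ for large $X$. ∎

### 5.3. A sieve estimate

For positive integers $m\le m'$, let $\mathcal R(m,m')$ be the set of primes $p\ge7$ such that $4p=mu^2+m'v^2$ for some integers $u,v\ge1$.

**Lemma 11.** *Uniformly in $m\le m'$,*
$$\sum_{p\in\mathcal R(m,m'),\ p\le X}\frac1p\ll\frac{\lambda}{m'^{1/3}} .$$

*Proof.* By dyadic summation, it suffices to show that for $x\ge4$ the interval $(x/2,x]$ contains $O(xm'^{-1/3}/\log x)$ such primes.

Put $Q=4mm'$ and $W=\exp(Q^{1/12})$, so that $\log W\ll m'^{1/6}$. Let $\chi=\left(\frac{-Q}{\cdot}\right)$, a nonprincipal character mod $Q$. Fix $v$ with $1\le v\le2\sqrt{x/m'}$. We claim that the number of $u\le2\sqrt x$ giving a prime in $(x/2,x]$ is
$$\ll\sqrt x\,\Big(\frac v{\varphi(v)}\Big)^2\,\frac{\log W}{\log x}.\tag{5}$$

This is trivial if $x^{1/4}\le W$. Otherwise, consider the primes $q\in(W,x^{1/4}]$ with $\chi(q)=1$ and $q\nmid v$. Such a $q$ cannot divide $mu^2+m'v^2$, so $u$ avoids two residue classes mod $q$. The upper bound sieve [HR, Theorem 2.2] bounds the number of $u$ by $O\big(\sqrt x\prod_q(1-2/q)\big)$. By (3),
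$$\sum_{\substack{W<q\le x^{1/4}\\ \chi(q)=1}}\frac2q=\sum_{W<q\le x^{1/4}}\frac{1+\chi(q)}q+O\Big(\frac{\log Q}{W}\Big)=\log\frac{\log x}{\log W}+O(1).$$
Omitting the primes dividing $v$ costs a factor $O((v/\varphi(v))^2)$. This proves (5).

Now sum over $v$, using $\sum_{v\le V}(v/\varphi(v))^2\ll V$. The total is $O(xm'^{-1/2+1/6}/\log x)$. ∎

### 5.4. Proof of Proposition 10

Put $M=\lambda^{10}$ and $z=X^{1/\lambda}$. Let $\mathcal T_K$ be the set of simple primes $p\le z$ for $K$. We show that almost all $K$ have the following two properties.

* **(B1)** If $m\le m'$ and $m'>M$, then $|\mathcal T_K\cap\mathcal R(m,m')|\le8$.
* **(B2)** Let $\Gamma\subset\mathbf Q_{>0}/\mathbf Q_{>0}^2$ be a subgroup of order at most $\lambda^{1/10}$, generated by integers at most $M$. Then at least $\lambda^{1/2}$ primes $p\in\mathcal T_K$ satisfy
$$p\equiv3\pmod4\qquad\text{and}\qquad\Big(\frac mp\Big)=1\ \text{ for all }m\in\Gamma.\tag{6}$$

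*Proof of (B1).* Only $m'\le4z$ matters. Sum (2) over the pairs $(m,m')$ and over the sets of nine primes $p\le z$ in $\mathcal R(m,m')$. By Lemma 11 and $\gamma_p\le1/p$, the probability of failure is
$$\ll\sum_{m'>M}m'\Big(\frac{\lambda}{m'^{1/3}}\Big)^9+z^{29}X^{-1/500}\ll\frac1\lambda .$$

*Proof of (B2).* Each $\Gamma$ is generated by at most $\log\lambda$ integers not exceeding $M$. So the number of groups $\Gamma$, and every element of every $\Gamma$, is at most $\exp(10\log^2\lambda)$.

Fix $\Gamma$, and put $Z=\exp(\exp(\log^3\lambda))$. For $p>Z$, the indicator function of (6) is
$$\frac1{2|\Gamma|}\sum_{a\in\pm\Gamma}\Big(\frac ap\Big).$$
Apply (3) with $\eta=1$ and $Q=\exp(\log^3\lambda)$. The sum of $1/p$ over the primes in $(Z,z]$ satisfying (6) is
$$\frac{\lambda+O(\log^3\lambda)}{2|\Gamma|}+O(1)\gg\lambda^{9/10}.$$
Since $\gamma_p\gg1/p$, we can choose among these primes $\lceil\lambda^{1/2}\rceil$ disjoint blocks, each of mass $\beta=\sum\gamma_p$ in $[\lambda^{1/4},\lambda^{1/4}+1]$.

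Fix a block. Let $E_j$ be the $j$-th elementary symmetric function of its $\gamma_p$, and let $J$ be an even integer in $[10\beta,10\beta+2]$. By Bonferroni's inequalities and (2), the probability that the block contains no simple prime is at most
$$\sum_{j=0}^J(-1)^jE_j+O(Jz^{3J}X^{-1/500})\le\prod_p(1-\gamma_p)+E_{J+1}+X^{-1/500+o(1)}.$$
We have $\prod(1-\gamma_p)\le e^{-\beta}$ and $E_{J+1}\le\beta^{J+1}/(J+1)!\le e^{-\beta}$. So this probability is $O(\exp(-\lambda^{1/4}))$. Summing over all blocks and all $\Gamma$ proves (B2).

*Deduction of the proposition.* Let $K$ satisfy (B1) and (B2). Suppose $C$ realizes $\varrho_K$ with $|\Delta|\le\lambda^{1/10}$. Let $\Gamma$ be the subgroup generated by the elements of $\Delta$ not exceeding $M$. By (B2), at least $\lambda^{1/2}$ primes $p\in\mathcal T_K$ satisfy (6). For each of them, Lemma 8 gives
$$4p=mu^2+m'v^2,\qquad m,m'\in\Delta,\quad m\le m'.$$
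There are three cases.

* If $uv=0$, then $p\in\Delta$. This accounts for at most $|\Delta|$ primes.
* If $uv\neq0$ and $m'>M$, then $p\in\mathcal R(m,m')$. By (B1), this accounts for at most $8|\Delta|^2$ primes.
* If $uv\ne0$ and $m'\le M$, then $m$ and $m'$ lie in $\Gamma$, so they are nonzero squares mod $p$. Since $p\equiv3\pmod4$, this forces $p\mid u$ and $p\mid v$. Then $p^2\mid4p$, which is impossible.

Hence $\lambda^{1/2}\le9|\Delta|^2\le9\lambda^{1/5}$, which is false for large $X$. This proves Proposition 10, and with it Theorem 4. ∎

## References

Numbering follows the arXiv version where one is listed.

[BFGL] N. Bruin, J. Fernández, J. González, J.-C. Lario, *Rational points on twists of $X_0(63)$*, Acta Arith. 126 (2007).

[CK] P. J. Cho, H. H. Kim, *Central limit theorem for Artin L-functions*, Int. J. Number Theory 13 (2017); arXiv:1506.07416.

[CN] J. E. Cremona, F. Najman, *Q-curves over odd degree number fields*, arXiv:2004.10054.

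[El] N. D. Elkies, *On elliptic K-curves*, in Modular Curves and Abelian Varieties, Progr. Math. 224 (2004).

[ES] J. S. Ellenberg, C. Skinner, *On the modularity of Q-curves*, Duke Math. J. 109 (2001).

[Fe] J. Fernández, *A moduli approach to quadratic Q-curves realizing projective mod p Galois representations*, Rev. Mat. Iberoam. 24 (2008), 1–30.

[FGL] J. Fernández, J. González, J.-C. Lario, *Plane quartic twists of X(5,3)*, Canad. Math. Bull. 50 (2007); arXiv:math/0501520.

[FLR] J. Fernández, J.-C. Lario, A. Rio, *Octahedral Galois representations arising from Q-curves of degree 2*, Canad. J. Math. 54 (2002), 1202–1228; arXiv:math/0106272.

[HR] H. Halberstam, H.-E. Richert, *Sieve Methods*, Academic Press, 1974.

[LMO] J. C. Lagarias, H. L. Montgomery, A. M. Odlyzko, *A bound for the least prime ideal in the Chebotarev density theorem*, Invent. Math. 54 (1979), 271–296.

[LR] J.-C. Lario, A. Rio, *An octahedral-elliptic type equality in $\mathrm{Br}_2(k)$*, C. R. Acad. Sci. Paris 321 (1995).

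[Oz] E. Ozman, *Local points on quadratic twists of $X_0(N)$*, arXiv:0911.4537; *On polyquadratic twists of $X_0(N)$*, arXiv:1205.3424.

[QC] *Semi-stable models, local heights and quadratic Chabauty for $X_0(N)^*$*, preprint (2026), arXiv:2609.40207.

[Ri] K. A. Ribet, *Abelian varieties over Q and modular forms*, in Modular Curves and Abelian Varieties, Progr. Math. 224 (2004).
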